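\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\def\h{\mathcal H}
\def\g{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Linear hypergraphs of arbitrary uniformity with no long Berge path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri and Salia proved an Erd\H{o}s--Gallai theorem for linear $3$-uniform hypergraphs. We extend it to every uniformity. For all but finitely many pairs $(r,k)$ with $r\ge3$ and $k\ge4$, a linear $r$-uniform hypergraph on $n$ vertices with no Berge path of length $k$ has at most $\max\{\frac{k-1}{r(r-1)},\frac{k+r-2}{r^2}\}\,n$ hyperedges. Equality holds only for disjoint unions of Steiner systems or of their duals. For fixed $r$ we also determine the optimal coefficient of $n$ for every large $k$, which improves the known bound already for $r=3$.
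\end{abstract}

\section{Introduction}

How many edges force a path of a given length? Erd\H{o}s and Gallai~\cite{EG} showed that more than $\frac{k-1}{2}n$ edges on $n$ vertices force a path of length $k$, and disjoint copies of $K_k$ show that this is best possible. We study the same question for \emph{linear} hypergraphs, in which two hyperedges share at most one vertex.

A \emph{Berge path} of length $k$ is a sequence $v_0,h_1,v_1,\dots,h_k,v_k$ of distinct vertices and distinct hyperedges with $v_{i-1},v_i\in h_i$. These are its \emph{defining} vertices and hyperedges. Berge cycles are the cyclic analogue, and a Berge cycle is \emph{spanning} if every vertex is defining. For general uniform hypergraphs the problem was solved in~\cite{GKL,DGMT}; see~\cite{CGHMZ} for exact values. For linear hypergraphs the following is known.

\begin{theorem}[Gy\H{o}ri and Salia~\cite{GS}]\label{thm:GS}
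For $k\ge4$, a linear $3$-uniform hypergraph on $n$ vertices with no Berge path of length $k$ has at most $\frac{k-1}{6}n$ hyperedges.
\end{theorem}

We know of no sharp extension of Theorem~\ref{thm:GS} to larger uniformity. The related problem for linear paths is studied in~\cite{GRS,AV,Ra}. Long cycles in graphs of given girth and average degree were found, up to a constant factor, by Sudakov and Verstra\"ete~\cite{SV}.

We use the following notation. The number of hyperedges of $\h$ is $e(\h)$. The \emph{shadow} $\partial\h$ is the graph of pairs covered by a hyperedge. The \emph{trace} $\h_S$ has vertex set $S$ and hyperedges $h\cap S$ for $h\in E(\h)$; its Berge paths and cycles lift to $\h$. The \emph{dual} $\h^*$ is obtained by exchanging the roles of vertices and hyperedges. Hyperedges of size at most one are allowed and may repeat, so traces and duals of linear hypergraphs are linear. A Steiner system $S(2,r,v)$ is a linear $r$-uniform hypergraph with shadow $K_v$.

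The incidence graph of a linear hypergraph is $C_4$-free. For vertex sets $S,T$ of a $C_4$-free graph, the number $e(S,T)$ of adjacent pairs in $S\times T$ satisfies
\begin{equation}\label{eq:C4}
e(S,T)\le |S|\sqrt{|T|}+|T|.
\end{equation}
This follows from $\sum_{y\in T}\binom{|N(y)\cap S|}{2}\le\binom{|S|}{2}$ and the Cauchy--Schwarz inequality.

\section{Main results}

Throughout the paper we put
\[
d=d(r,k)=\max\left\{\frac{k-1}{r-1},\ \frac{k+r-2}{r}\right\}.
\]
The first term attains the maximum exactly when $k\ge(r-1)^2+1$.

\begin{theorem}\label{thm:main}
The following holds for all but finitely many pairs $(r,k)$ with $r\ge3$ and $k\ge4$. If $\h$ is a linear $r$-uniform hypergraph on $n$ vertices with no Berge path of length $k$, then
\[
e(\h)\le\frac{dn}{r}=\max\left\{\frac{k-1}{r(r-1)},\ \frac{k+r-2}{r^2}\right\}n.
\]
Equality holds if and only if $\h$ is $d$-regular and each component is an $S(2,r,k)$ or consists of $k-1$ pairwise intersecting hyperedges.
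\end{theorem}

In particular, there is an absolute constant $k_0$ such that the bound holds for all $k\ge k_0$ and all $r\ge3$. Both terms are needed. The first is attained by disjoint copies of an $S(2,r,k)$, which by Wilson's theorem~\cite{W} exists for fixed $r$ and all large $k\equiv1\pmod{r(r-1)}$. The second is attained by disjoint copies of the dual of an $S(2,s,k-1)$ with $k-2=r(s-1)$, and it is the larger term when $2\le s\le r-2$.

For fixed $r$ we obtain the optimal coefficient even when there is no $S(2,r,k)$. Let $D(v,r)$ be the packing number, that is, the largest number of hyperedges in a linear $r$-uniform hypergraph on $v$ vertices. Put $\mu(r,k)=\max_{1\le v\le k}D(v,r)/v$.

\begin{theorem}\label{thm:exact}
Let $r\ge3$ and let $k$ be sufficiently large in terms of $r$. A linear $r$-uniform hypergraph on $n$ vertices with no Berge path of length $k$ has at most $\mu(r,k)\,n$ hyperedges.
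\end{theorem}

For every such $k$, disjoint copies of an optimal packing attain this bound for infinitely many $n$. It is known~\cite{Sch} that $D(v,3)=\lfloor\frac v3\lfloor\frac{v-1}2\rfloor\rfloor$, except that it is one less when $v\equiv5\pmod 6$. So for large $k$ the best coefficient in Theorem~\ref{thm:GS} is
\[
\frac{k-1}{6}\ \text{ if } k\equiv1,3\!\!\pmod 6,\qquad
\frac{k-1}{6}-\frac{4}{3k}\ \text{ if } k\equiv5\!\!\pmod 6,\qquad
\frac{k-2}{6}\ \text{ if $k$ is even}.
\]

Gy\H{o}ri and Salia derive Theorem~\ref{thm:GS} from a bound on the shadow when all hyperedges have size two or three. That statement extends as well.

\begin{theorem}\label{thm:shadow}
Let $r\ge2$ and $k\ge10^{10}r^2$. Let $\h$ be a linear hypergraph on $n$ vertices with hyperedges of size at most $r$ and no Berge path of length $k$. Then $e(\partial\h)\le\frac{k-1}{2}n$, with equality only if $\partial\h$ is a disjoint union of copies of $K_k$.
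\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} fails for $k=3$ and every $r\ge3$: for large $n$, take $\frac{n-1}{r-1}$ hyperedges through one vertex.
\end{remark}

From~\cite{GS} we take the ideas of counting shadow edges in traces, removing a long cycle, and shifting neighborhoods along it. We also use P\'osa's rotations~\cite{Po}, with unbroken segments as in~\cite{KS}, \L uczak's connected matchings~\cite{Lu}, and depth-first search as in~\cite{BKS}. Scott's regularity lemma~\cite{Sc} was applied to $C_4$-free graphs earlier in~\cite{AKSV}.

\section{Proof of Theorem~\ref{thm:shadow}}

We begin with two lemmas that are used in all three proofs.

\begin{lemma}\label{lem:basic}
Let $\h$ be a connected linear hypergraph with no Berge path longer than $\ell$.
\begin{itemize}
\item[(a)] A Berge cycle that is not spanning has length at most $\ell$. Hence a Berge cycle of length at least $\ell+1$ is spanning and has length exactly $\ell+1$.
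\item[(b)] A Berge path that shares no defining vertex or hyperedge with a Berge cycle of length $c$ has length at most $2(\ell-c)+2$.
\item[(c)] Every hyperedge of size at least two through an end of a longest Berge path contains another defining vertex. Hence there are at most $\ell$ such hyperedges through this end.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Some hyperedge $h$ contains a defining vertex and a non-defining vertex $x$. Start with $x,h$ and go once around the cycle. This gives a Berge path as long as the cycle, whether or not $h$ is defining.

(b) Let the path have length $q$. In the incidence graph, join it to the cycle by a shortest path and keep its longer half. We get a path on at least $2c+q+1$ vertices, while paths in the incidence graph have at most $2\ell+3$ vertices.

(c) This is clear for defining hyperedges and follows from maximality for the others. The count follows from linearity.
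\end{proof}

\begin{lemma}\label{lem:ends}
In a linear hypergraph, the defining vertices and hyperedges of a Berge path of length $p$ can be rearranged into a Berge path whose two ends each lie in at most $\sqrt{2p}+1$ defining hyperedges.
\end{lemma}

\begin{proof}
Let $P=v_0,h_1,\dots,h_p,v_p$ with $p\ge1$. It suffices to treat one end while keeping the other fixed. If $v_p\in h_i$, a rotation gives the path $v_0,\dots,v_{i-1},h_i,v_p,h_p,\dots,v_i$. Let $U$ be the set of last vertices obtainable by repeated rotations, and let $T$ be the set of defining hyperedges meeting $U$.

If $h_i\in T$, then $v_{i-1}\in U$ or $v_i\in U$. Indeed, otherwise $h_i$ stays between $v_{i-1}$ and $v_i$ in all these paths, and rotating at $h_i$ a path that ends in $h_i\cap U$ gives a contradiction. So $|T|\le\min\{p,2|U|\}$. If every vertex of $U$ lies in at least $t\ge1$ defining hyperedges, linearity gives $|U|t(t-1)\le|T|^2\le2p|U|$. Thus $t\le\sqrt{2p}+1$.
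\end{proof}

The next lemma will also be applied to duals, whose hyperedges may be arbitrarily large. We therefore truncate the count of pairs. Given an integer $\rho\ge1$, put
\[
f(s)=\sum_{i=1}^{s}2\min\{i-1,\rho\},\qquad W(\h)=\sum_{h\in E(\h)}f(|h|),\qquad W(S)=W(\h_S).
\]
Then $f(s)\le 2\rho s$ and $f(s)\le s(s-1)$, with equality in the latter for $s\le\rho+1$. Also
\begin{equation}\label{eq:f}
f(i+j)\le f(i)+f(j)+2j\min\{i,\rho\}.
\end{equation}
Fix $\eps=10^{-3}$. A linear hypergraph on a nonempty vertex set $V$ is \emph{$\ell$-critical} if it is connected and
\[
W(V)-W(V\setminus U)\ge(1-\eps)\ell|U|\qquad\text{for all }U\subseteq V.
\]
If $\lambda\ge\ell$ and $W(V)\ge\lambda|V|$, we call a minimal nonempty set $S$ with $W(S)\ge\lambda|S|$ a \emph{$\lambda$-core}. By minimality $\h_S$ is $\ell$-critical, and by linearity $|S|\ge\lambda+1$.

\begin{lemma}\label{lem:critical}
Let $\ell\ge10^{10}\rho^2$. Let $\h$ be an $\ell$-critical linear hypergraph on $n$ vertices with no Berge path longer than $\ell$ and no spanning Berge cycle. Then there is a set $C$ of at most $\ell$ vertices such that
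\begin{equation}\label{eq:critical}
W(\h)\le\left(1-\frac\eps2\right)\ell n+2\eps\, m_2(C)-\frac{\ell^2}{10},
\end{equation}
where $m_2(C)$ is the number of hyperedges of size two meeting $C$. If all hyperedges have size at most $\rho+1$, then also $W(\h)<\ell n$.
\end{lemma}

\begin{proof}
Let $P=v_0,h_1,\dots,h_p,v_p$ be a longest Berge path whose ends $a=v_0$ and $b=v_p$ are as in Lemma~\ref{lem:ends}. By Lemma~\ref{lem:basic}(a), all Berge cycles have length at most $p\le\ell$. Call a vertex \emph{good} if it lies in at most $50\sqrt\ell$ defining hyperedges of $P$. Both ends are good. Counting pairs of defining hyperedges shows that at most $\eps\ell$ vertices are not good.

A hyperedge through $v$ is \emph{special at $v$} if it is a defining hyperedge of $P$, or if $v\ne b$ and it contains $b$. At a good vertex at most $50\sqrt\ell+1\le\eps\ell/\rho$ hyperedges are special. Let $N(v)$ be the set of neighbors of $v$ through hyperedges that are not special at $v$. Deleting $v$ lowers $W$ by $2\sum_{h\ni v}\min\{|h|-1,\rho\}$, so criticality gives
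\begin{equation}\label{eq:lower}
|N(v)|\ge(\tfrac12-2\eps)\ell\qquad\text{for every good }v.
\end{equation}
By maximality, $N(a)$ and $N(b)$ consist of defining vertices. Let $A$ be the set of good vertices $v_{i-1}$ with $v_i\in N(a)$. Then $|A|\ge(\frac12-3\eps)\ell$.

\begin{claim}\label{cl:cycle}
Every $u\in A$ has $|N(u)|\le(\frac12+2\eps)\ell$. Moreover, there is a Berge cycle of length at least $(1-4\eps)\ell$ whose defining vertices are among those of $P$.
\end{claim}

\begin{proof}
For $u=v_{i-1}\in A$, let $g$ be the hyperedge through $a$ and $v_i$, and let $P_u$ be the path $v_{i-1},\dots,v_0,g,v_i,\dots,v_p$. Here $b\notin g$ by definition, and $u\notin g$ by linearity. Put $P_a=P$.

Let $u\in A\cup\{a\}$, and let $u=w_0,\dots,w_p=b$ be the defining vertices of $P_u$. The non-special hyperedges at $u$ differ from those at $b$, and none of them is used by $P_u$. In particular $N(u)\subseteq\{w_1,\dots,w_p\}$. The set $N(u)^-=\{w_{j-1}:w_j\in N(u)\}$ is disjoint from $N(b)$, as otherwise there is a Berge cycle of length $p+1$. So $|N(u)|+|N(b)|\le\ell$, and \eqref{eq:lower} gives the first assertion.

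Suppose that for some such $u$ there are $i<j$ with $w_i\in N(b)$ and $w_j\in N(u)$. Take $j-i$ minimal. The Berge cycle on $w_0,\dots,w_i,w_p,\dots,w_j$ contains $N(b)$, $b$ and $N(u)^-\setminus\{w_{j-1}\}$, so it has length at least $(1-4\eps)\ell$.

Otherwise, let $q$ be the least index with $v_q\in N(b)$, and put $T=\{v_0,\dots,v_q\}$. Then $|T|\le(\frac12+2\eps)\ell+1$ and $N(a)\subseteq T$. Hence $A\subseteq T$ and each $P_u$ agrees with $P$ from $v_q$ on, so $N(u)\subseteq T$ for all $u\in A$. When $A$ is deleted, the special hyperedges lose weight at most $2\eps\ell|A|$. The others lose at most the number of ordered pairs in $T$ that meet $A$. The total is at most $|A|(2\eps\ell+2|T|-|A|)<0.6\,\ell|A|$, contradicting criticality.
\end{proof}

Choose a Berge cycle whose set $C$ of defining vertices maximizes $|C|+\frac12|C\cap A|$, and put $c=|C|\le\ell$. The cycle in Claim~\ref{cl:cycle} misses at most $5\eps\ell$ vertices of $A$. Comparing with it, we get
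\[
c\ge(1-6.5\eps)\ell,\qquad |C\cap A|\ge|A|-13\eps\ell\ge0.48\,\ell.
\]
Divide each weight $f(|h\cap C|)$ equally among the vertices of $h\cap C$. Every vertex receives at most $c-1<\ell$, and a vertex $u\in A$ receives at most $|N(u)|+2\eps\ell\le0.51\,\ell$. Therefore
\begin{equation}\label{eq:inside}
W(C)\le\ell c-\ell^2/5.
\end{equation}

Call a hyperedge \emph{free} if it is not a defining hyperedge of the cycle. Let $\h'$ be the trace of the free hyperedges on $O=V\setminus C$. For $x\in O$ put
\[
w(x)=\sum_{h\ni x,\ h\text{ free}}\min\{|h\cap C|,\rho\}.
\]
If $W_0$ denotes the total weight of the defining hyperedges of the cycle, then \eqref{eq:f} gives
\begin{equation}\label{eq:split}
W(\h)\le W(C)+2\sum_{x\in O}w(x)+W(\h')+W_0.
\end{equation}
No $x\in O$ is joined by free hyperedges to two consecutive vertices of the cycle: these hyperedges would be distinct by linearity, and we could insert $x$. Hence $w(x)\le\ell/2$. Let $I$ be the set of isolated vertices of $\partial\h'$, and let $J=O\setminus I$.

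\begin{claim}\label{cl:J}
We have $2\sum_{x\in J}w(x)+W(\h')\le0.9\,\ell|J|$.
\end{claim}

\begin{proof}
Call $x$ \emph{heavy} if $w(x)>\ell/3+\rho$. Suppose that a shortest Berge path $Q$ of $\h'$ between two heavy vertices $x,y$ has length one or two. Let $S_x$ and $S_y$ be their neighborhoods in $C$ through free hyperedges not used by $Q$. Both sets have more than $c/3$ elements, and none of these hyperedges contains both $x$ and $y$. The shifts of $S_x$ by one and by two steps along the cycle are disjoint, so $S_y$ meets one of them. Thus we can insert $Q$ into the cycle while losing at most one vertex. This increases $|C|+\frac12|C\cap A|$, a contradiction.

So the heavy vertices of $J$ have disjoint nonempty neighborhoods in $\h'$, and these contain no heavy vertex. At most half of $J$ is therefore heavy, and $2\sum_{x\in J}w(x)\le0.84\,\ell|J|$.

By Lemma~\ref{lem:basic}(b), no Berge path of $\h'$ is longer than $q=14\eps\ell$. In any trace of $\h'$, take an end of a longest Berge path as in Lemma~\ref{lem:ends}. The non-defining hyperedges through it consist of defining vertices. So deleting it lowers the weight by at most $2q+2\rho(\sqrt{2q}+1)\le0.03\,\ell$. Deleting the vertices of $J$ one at a time gives $W(\h')\le0.03\,\ell|J|$.
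\end{proof}

If all hyperedges have size at most $\rho+1$, then $W_0\le\ell\rho(\rho+1)<\ell^2/5$. In this case \eqref{eq:inside}, \eqref{eq:split} and Claim~\ref{cl:J} give $W(\h)<\ell n$.

In general, \eqref{eq:C4} and $n\ge\ell/2$ give $W_0\le2\rho(\ell\sqrt n+n)\le\eps\ell n/2$. A free hyperedge through $x\in I$ has all its other vertices in $C$, say $i$ of them, and $i\le i(i-1)$ unless $i=1$. By linearity, $\sum_{x\in I}w(x)\le m_2(C)+\ell^2$. Combining this with $w(x)\le\ell/2$, we get
\[
2\sum_{x\in I}w(x)\le(1-\eps)\ell|I|+2\eps\bigl(m_2(C)+\ell^2\bigr).
\]
Now \eqref{eq:split} yields $W(\h)\le(1-\eps)\ell n+3\eps\ell^2-\ell^2/5+2\eps m_2(C)+\eps\ell n/2$, which implies \eqref{eq:critical}.
\end{proof}

To prove Theorem~\ref{thm:shadow}, take $\rho=r-1$ and $\ell=k-1$, so that $W(\h)=2e(\partial\h)$. We may assume that $\h$ is connected and $W(\h)\ge\ell n$. By Lemma~\ref{lem:critical}, the trace on an $\ell$-core has a spanning Berge cycle, whose length is at least $k$. Lemma~\ref{lem:basic}(a) gives $n=k$, and so $\partial\h=K_k$. \qed

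\section{Proof of Theorem~\ref{thm:exact}}

Put $\mu=\mu(r,k)$, $\lambda=r(r-1)\mu$, $\rho=r-1$ and $\ell=k-1$. By Wilson's theorem, $\lambda\ge k-r^2\ge(1-\eps/2)\ell$ for large $k$. Let $\h$ be a counterexample with the fewest vertices. Then $\h$ is connected, $n>k$, and all degrees exceed $\mu$.

Define $W'$ in the same way as $W$, but give hyperedges of size two the weight $2-2\eps$. Since $r\ge3$, we have $W'(\h)>\lambda n$. Let $S$ be a minimal nonempty set with $W'(S)\ge\lambda|S|$. Each increment of the new weight function is at most $1+\eps/2$ times the corresponding increment of $f$, so $\h_S$ is $\ell$-critical. Inequality \eqref{eq:critical} for $\h_S$ would give $W'(S)<(1-\eps/2)\ell|S|\le\lambda|S|$. Hence $\h_S$ has a spanning Berge cycle. Moreover $W(S)\ge\lambda|S|$, so $|S|>k-r^2$ and at least $(k-r^2)^2$ ordered pairs in $S$ are covered by hyperedges.

Take a longest Berge cycle $v_1,h_1,v_2,\dots,v_c,h_c,v_1$ of $\h$ whose set $C$ of defining vertices contains $S$. By Lemma~\ref{lem:basic}(a), $k-r^2<c<k$. At most $2r^2k$ ordered pairs in $C$ are uncovered, and the defining hyperedges cover at most $r^2k$. So all but at most $3r^2k$ ordered pairs in $C$ lie in non-defining hyperedges.

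\begin{claim}
Every vertex $x\notin C$ lies in at most $2r\sqrt k$ hyperedges that meet $C$.
\end{claim}

\begin{proof}
Suppose that there are $t$ such hyperedges. Assign to each of them, say $h$, an index $i$ with $v_i\in h$, choosing the index $i$ if $h=h_i$. By linearity these indices are distinct. Let $h$ and $h'$ have indices $i<j$. If a non-defining hyperedge $g$ contains $v_{i+1}$ and $v_{j+1}$, then $g\ne h,h'$ by linearity, and
\[
v_i,h,x,h',v_j,h_{j-1},\dots,v_{i+1},g,v_{j+1},h_{j+1},\dots,v_i
\]
is a Berge cycle on $C\cup\{x\}$. This is impossible, so $t(t-1)\le3r^2k$.
\end{proof}

Thus the hyperedges disjoint from $C$ form a hypergraph on $V(\h)\setminus C$ of minimum degree at least $\mu-2r\sqrt k$. This exceeds $2r^2$ for large $k$. By Lemma~\ref{lem:basic}(c), that hypergraph has a Berge path longer than $2r^2$, which contradicts Lemma~\ref{lem:basic}(b). \qed

\section{Proof of Theorem~\ref{thm:main}}

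Lemma~\ref{lem:critical} applies to $\h$ when $k$ is much larger than $r^2$, and to $\h^*$ when $k$ is much smaller. In between, a longest path may use almost all hyperedges, and we work in the incidence graph instead.

\begin{lemma}\label{lem:middle}
Let $L=10^6$ and let $k$ be sufficiently large. Let $\alpha,\beta\in[\sqrt k/L,L\sqrt k]$ satisfy $4\alpha\beta\ge k$. Let $B$ be a connected $C_4$-free bipartite graph with classes $X,Y$ and no path on more than $2k+1$ vertices. Suppose that every vertex set $Z$ is incident with at least
\[
\omega(Z):=\alpha|Z\cap X|+\beta|Z\cap Y|
\]
edges. Then $B$ has a spanning path, or a path that has both ends in one class and contains the whole other class.
\end{lemma}

We use the regularity lemma of Scott~\cite{Sc} in the following form. For every $\zeta>0$ there is $t_0$ such that every graph $G$ on $N\ge t_0$ vertices has a partition $V_0,V_1,\dots,V_t$ with $1/\zeta\le t\le t_0$, $|V_0|<\zeta N$ and $|V_1|=\dots=|V_t|=s$, in which all but at most $\zeta t^2$ pairs $(V_i,V_j)$ with $1\le i<j$ are regular. Here \emph{regular} means that the density between any subsets of $V_i$ and $V_j$ of size at least $\zeta s$ differs from that of $(V_i,V_j)$ by at most $\zeta p_G$, where $p_G=e(G)/\binom N2$.

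We also recall that during a depth-first search the stack is a path, and no edge joins a finished vertex to an unvisited one.

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Put $V=X\cup Y$ and $M=(100L)^2$, and choose constants with $1/k\ll\zeta\ll\delta\ll\gamma\ll1/M$. We first show that $B$ is almost as dense as \eqref{eq:C4} permits. This will force enough expansion to finish by rotations.

\begin{claim}\label{cl:small}
We have $|V|\le Mk$ and $\min\{|X|,|Y|\}\le(1+\delta)k$.
\end{claim}

\begin{proof}
We may assume $|V|\ge k$. If $|V|\le Mk$, let $Z=V$. Otherwise let $Z$ consist of the first $Mk$ vertices finished by a depth-first search. All neighbors of $Z$ outside $Z$ lie on one path, so \eqref{eq:C4} gives $e(Z,V\setminus Z)\le3\sqrt M k^{3/2}$.

Apply Scott's lemma to $G=B[Z]$, with $N=|Z|$. Let $R$ be the graph on the clusters $V_1,\dots,V_t$ whose edges are the regular pairs of density greater than $\zeta p_G$. In such a pair, any two subsets of size at least $\zeta s$, one from each cluster, are joined by an edge. Hence one cluster has fewer than $\zeta s$ vertices in $Y$ and the other has fewer than $\zeta s$ vertices in $X$. We call these few vertices \emph{misplaced}. In particular, $R$ is bipartite.

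Discard the edges of $G$ that meet $V_0$ or a misplaced vertex, and those that do not lie in a pair of $R$. By \eqref{eq:C4}, at most $2\zeta N^{3/2}+N$ edges are of the first kind, and at most $\sqrt\zeta N^{3/2}+N$ lie inside clusters. If $V_i$ is in $t_i$ irregular pairs, then the irregular pairs contain at most $\sum_i(s\sqrt{t_is}+t_is)\le\sqrt{2\zeta}N^{3/2}+tN$ edges. The regular pairs outside $R$ contain at most $\zeta e(G)\le\zeta N^{3/2}$ edges. So at most $10\sqrt\zeta N^{3/2}$ edges are discarded.

Let $\Gamma$ be a component of $R$ with at least one edge, and let $\nu$ be $s$ times its matching number. We show that the clusters of $\Gamma$ contain a cycle of $G$ on at least $(2-20\zeta)\nu$ vertices. Reserve $\lceil3\zeta s\rceil$ vertices in each cluster. For each edge of a maximum matching, run a depth-first search in the bipartite graph between the two unreserved sets, until equally many vertices are finished and unvisited. The stack is then balanced, so each side has as many finished vertices as the other side has unvisited ones. These four numbers are less than $\zeta s$. Thus the stack is a path that misses at most $4\zeta s$ unreserved vertices of the pair.

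Order these paths cyclically. To join a path to the next one, take its last $\lceil\zeta s\rceil$ vertices in its cluster on the $X$-side of $R$, and the first $\lceil\zeta s\rceil$ vertices of the next path in its cluster on the $Y$-side. Follow a path of $R$ between these two clusters. Each intermediate cluster still has at least $2\zeta s$ unused reserved vertices, because each of the at most $t$ connections uses at most one of them. Inductively we can reach at least $\zeta s$ of these vertices, and finally we reach the target set. Trimming at most $4\lceil\zeta s\rceil$ vertices from each path gives the required cycle.

It follows that $\nu\le(1+20\zeta)k$. Moreover, at most one component has $\nu>0.6k$, since in a connected graph the vertices of two disjoint cycles lie on one path. We call such a component \emph{large}.

Let $Z_\Gamma$ be the set of vertices in the clusters of $\Gamma$ that are not misplaced. Let $a\le b$ be the sizes of its intersections with the two classes. Then $\nu\le a/(1-\zeta)$ and $\omega(Z_\Gamma)\ge\sqrt{kab}$. By K\H{o}nig's theorem, $\nu$ vertices cover all remaining edges in $Z_\Gamma$. By \eqref{eq:C4} there are at most $\nu\sqrt b+|Z_\Gamma|$ such edges, and
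\[
\nu\sqrt b\le\theta\,\omega(Z_\Gamma),\qquad\text{where}\quad\theta=\frac{\nu}{\sqrt{ka}}\le\sqrt{\frac{\nu}{(1-\zeta)k}}.
\]
So $\theta\le1+20\zeta$ always, and $\theta\le0.8$ unless $\Gamma$ is large. From now on let $\Gamma$ be the large component; if there is none, put $Z_\Gamma=\emptyset$ and $\nu=a=b=\theta=0$. We have shown that
\begin{equation}\label{eq:reg}
\omega(Z)\le\nu\sqrt b+0.8\,\omega(Z\setminus Z_\Gamma)+11\sqrt\zeta N^{3/2}+e(Z,V\setminus Z).
\end{equation}

If $Z\ne V$, then $0.2\,\omega(Z)\ge0.2Mk^{3/2}/L=20\sqrt Mk^{3/2}$, while \eqref{eq:reg} gives $0.2\,\omega(Z)\le6\sqrt Mk^{3/2}$. Hence $Z=V$, and $k^{3/2}/L\le\omega(V)\le LMk^{3/2}$.

Suppose that $|X|,|Y|>(1+\delta)k$. If $a\ge(1+\delta/2)k$, then $\theta\le1-\delta/10$, and \eqref{eq:reg} gives $\delta\,\omega(V)/10\le11\sqrt\zeta N^{3/2}$. Otherwise $|V\setminus Z_\Gamma|\ge\delta k/2$, and \eqref{eq:reg} gives
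\[
\frac{\delta k^{3/2}}{10L}\le0.2\,\omega(V\setminus Z_\Gamma)\le20\zeta\,\omega(V)+11\sqrt\zeta N^{3/2}.
\]
Both conclusions contradict $\zeta\ll\delta$.
\end{proof}

\begin{claim}\label{cl:mix}
If $S$ and $T$ lie in different classes and $|S|,|T|\ge\gamma k$, then $e(S,T)\ge|S||T|/(4\sqrt{Mk})$.
\end{claim}

\begin{proof}
Let $a\le b$ be the sizes of the classes, with $S$ in the smaller one. By Claim~\ref{cl:small}, $e(B)\ge\omega(V)\ge\sqrt{kab}\ge(1-\delta)a\sqrt b$. By \eqref{eq:C4},
\[
e(B)\le e(S,T)+|S|\sqrt{b-|T|}+(a-|S|)\sqrt b+2b.
\]
Hence $e(S,T)\ge|S||T|/(2\sqrt b)-\delta a\sqrt b-2b$. This suffices, as $b\le Mk$ and $\delta\ll\gamma$.
\end{proof}

Let $Q=u_0\dots u_p$ be a longest path of $B$. If $u_p$ is adjacent to $u_i$ with $i<p-1$, the \emph{rotation with pivot $u_i$} gives the longest path $u_0\dots u_iu_p\dots u_{i+1}$. Put $\kappa=1/(10L^2)$.

\begin{claim}\label{cl:rotate}
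The path $Q$ has at least $3\kappa k$ vertices. At least $\kappa k$ vertices occur as the last vertex of a path that is obtained from $Q$ by two rotations and whose last edge belongs to $Q$.
\end{claim}

\begin{proof}
All degrees in $B$ are at least $q=\lceil\sqrt k/L\rceil$. Choose $\lfloor q/2\rfloor$ different ends obtained by one rotation. Each has at least $q-2$ pivots other than the one just used, and two of these ends have at most one common neighbor. This gives at least $q^2/3\ge3\kappa k$ distinct second pivots, all on $Q$. Each resulting end is next to its pivot on $Q$, so there are at least $q^2/6$ such ends. Among them, only $u_p$ can be incident with one of the two new edges of its path.
\end{proof}

Fix a longest path $P$ and cut it into $20$ disjoint \emph{segments} of almost equal size. Each segment has at least $\kappa k/20$ interior vertices in each class. Put $\eta=\kappa/(160\sqrt M)$. Call a vertex \emph{rich} if it has at least $\eta\sqrt k$ neighbors in the interior of every segment. By Claim~\ref{cl:mix}, at most $40\gamma k$ vertices are not rich.

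For a segment $I$, let $I^*$ be the set of its interior vertices whose two neighbors on $P$ are rich. It has at least $\kappa k/40$ vertices in each class. Call a vertex \emph{typical} if it has at least $\eta\sqrt k$ neighbors in every $I^*$. Again, at most $40\gamma k$ vertices are not typical.

\begin{claim}\label{cl:close}
Let $Q$ be a longest path that contains four segments as subpaths. Let $u$ be a typical vertex in the class opposite to the last vertex of $Q$. Then four rotations turn $Q$ into a path that ends at a neighbor of $u$.
\end{claim}

\begin{proof}
Claim~\ref{cl:rotate} gives at least $\kappa k$ ends $w$, each with a path $Q_w$ that still contains two segments. By the pigeonhole principle there are segments $I,J$ and a set $T$ of at least $\kappa k/1600$ ends such that, in all $Q_w$ with $w\in T$, the segment $I$ precedes $J$ and each of the two has a fixed direction. Write $v^-$ for the predecessor of an interior vertex $v$ of $I$ or $J$ in this direction.

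Choose $\lceil\eta\sqrt k\rceil$ neighbors $z\in I^*$ of $u$. The vertices $z^-$ are rich and $B$ is $C_4$-free, so together they have a set $F$ of at least $\eta^2k/2$ neighbors in the interior of $J$. By Claim~\ref{cl:mix}, some $w\in T$ is adjacent to $v^-$ for some $v\in F$. Take $z$ such that $z^-$ is adjacent to $v$. Rotating $Q_w$ with pivot $v^-$ makes $v$ the last vertex and leaves $I$ in place. Rotating next with pivot $z^-$ makes $z$ the last vertex.
\end{proof}

At most $120\gamma k<\kappa k$ vertices are not typical or are next to such a vertex on $P$. So Claim~\ref{cl:rotate}, applied to the reverse of $P$, gives a longest path $Q$ that contains $18$ segments and whose first two vertices $y,u$ are typical.

If the ends of $Q$ are in different classes, Claim~\ref{cl:close} applied to $y$ gives a cycle on $V(Q)$. Since $B$ is connected and $Q$ is longest, $Q$ is spanning.

If the ends are in the same class, Claim~\ref{cl:close} applied to $u$ gives a cycle $C$ on $V(Q)\setminus\{y\}$ that contains $13$ segments. The graph $B-V(C)$ has no edge, as otherwise connectivity gives a path longer than $Q$. Suppose that some vertex $x$ in the class of $u$ is not on $Q$. Then $x$ has a neighbor on $C$. So there is a longest path on $V(C)\cup\{x\}$ that contains $12$ segments and has both ends in the class of $x$. By Claim~\ref{cl:close} it can be rotated to end at a neighbor of $y$, and appending $y$ gives a contradiction. Thus $Q$ contains the whole class of $u$.
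\end{proof}

We now prove Theorem~\ref{thm:main}. A $d$-regular hypergraph clearly attains the bound. So we may assume that $\h$ is connected and has $m\ge dn/r$ hyperedges, and we must show that it has the stated structure. Let $B$ be its incidence graph, with classes $X=V(\h)$ and $Y=E(\h)$. Call a subgraph $B'$ with classes $X'\subseteq X$ and $Y'\subseteq Y$ \emph{small} if $|X'|\le k$ or $|Y'|\le k-1$.

\begin{claim}\label{cl:count}
Every small subgraph satisfies $2e(B')\le d|X'|+r|Y'|$. If $B$ is small, then $\h$ is $d$-regular, and it is an $S(2,r,k)$ or consists of $k-1$ pairwise intersecting hyperedges.
\end{claim}

\begin{proof}
We take degrees in $B'$. Suppose that $|X'|\le k$. Since $(r-1)(2s-r)\le s(s-1)$ for all integers $s$,
\[
(r-1)\bigl(2e(B')-r|Y'|\bigr)\le\sum_{y\in Y'}\deg y\,(\deg y-1)\le(k-1)|X'|\le(r-1)d|X'|.
\]
If $B'=B$, all degrees of $\h$ are at most $\frac{n-1}{r-1}\le\frac{k-1}{r-1}\le d$. Then $rm\ge dn$ forces a $d$-regular $S(2,r,k)$.

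Suppose that $|Y'|\le k-1$. Since $2ds-d^2\le s^2$ and $e(B')\le r|Y'|$,
\[
2d\,e(B')-d^2|X'|\le\sum_{x\in X'}(\deg x)^2\le|Y'|(|Y'|-1)+e(B')\le(k+r-2)|Y'|\le dr|Y'|.
\]
If $B'=B$, then $rm\ge dn$ forces equality throughout. So $\h$ is $d$-regular, any two hyperedges meet, and $m=k-1$.
\end{proof}

It remains to show that $B$ is small. Let $k_0$ be a sufficiently large absolute constant. The following four cases omit only the finitely many pairs with $k<k_0$ and $r\le k^2$.

\medskip\noindent\textbf{Case 1: $k\ge10^{11}r^2$.} Here $e(\partial\h)=\binom r2m\ge\frac{k-1}{2}n$, so Theorem~\ref{thm:shadow} gives $n=k$.

\medskip\noindent\textbf{Case 2: $k\ge k_0$ and $10^{-11}r^2\le k\le10^{11}r^2$.} The numbers $\alpha=d/2$ and $\beta=r/2$ are admissible in Lemma~\ref{lem:middle}. A path in $B$ has at most $k$ vertices in $X$, so it has at most $2k+1$ vertices. For the same reason, a subgraph satisfying the conclusion of Lemma~\ref{lem:middle} is small.

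We have $e(B[S])\le\omega(S)$ for every vertex set $S$. Indeed, a minimal set violating this would induce a graph satisfying the hypotheses of Lemma~\ref{lem:middle}. That graph would be small, contrary to Claim~\ref{cl:count}. Since $e(B)=rm\ge\omega(X\cup Y)$, taking complements shows that every set $Z$ is incident with at least $\omega(Z)$ edges. So Lemma~\ref{lem:middle} applies to $B$, and $B$ is small.

\medskip
In the last two cases $d=1+(k-2)/r$ and $r\ge\sqrt{2k}+3$. Then $\h^*$ has no Berge path longer than $\ell:=k-2$. To see this, apply Lemma~\ref{lem:ends} to a Berge path of length $k-1$ in $\h^*$. Its ends are hyperedges of $\h$, and each contains at least two vertices of $\h$ that the path does not use. Adding one at each end gives a Berge path of length $k$ in $\h$.

\medskip\noindent\textbf{Case 3: $k_0\le k\le10^{-11}r^2$.} Put $\rho=\lceil\ell/r\rceil$. Then $\ell\ge10^{10}\rho^2$ and $\rho<d\le\rho+1$. Since $f(s)\ge2\rho s-\rho(\rho+1)$ and $n\le rm/d$,
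\begin{equation}\label{eq:dual}
W(\h^*)\ge rm\left(2\rho-\frac{\rho(\rho+1)}{d}\right)\ge rm(d-1)=\ell m.
\end{equation}
The second inequality is equivalent to $(d-\rho)(d-\rho-1)\le0$.

Suppose that $r\le2\ell$, and let $S$ be an $\ell$-core of $\h^*$. As $\h^*$ is $r$-regular, every set $C\subseteq S$ of at most $\ell$ vertices has $m_2(C)\le2\ell^2$ in $\h^*_S$. So \eqref{eq:critical} fails for $\h^*_S$, and $\h^*_S$ has a spanning Berge cycle. Its length is at least $\ell+1$, and Lemma~\ref{lem:basic}(a) gives $m=k-1$.

Suppose that $r>2\ell$. Then $\rho=1$ and $d<3/2$, so the first inequality in \eqref{eq:dual} gives $W(\h^*)\ge2\ell m/d\ge\frac43\ell m$. Let $S$ be a $\frac43\ell$-core. Since $|S|>\ell+1$, the trace $\h^*_S$ has no spanning Berge cycle. Now \eqref{eq:critical} and $m_2(C)\le\ell|S|$ give $W(S)\le(1+2\eps)\ell|S|$, a contradiction.

\medskip\noindent\textbf{Case 4: $k\ge4$ and $r>k^2$.} We show by induction on $v$ that a linear hypergraph $\g$ on $v$ vertices with no Berge path longer than $k-2$ satisfies $\sum_h(|h|-1)\le(k-3)v$. We may assume that $\g$ is connected and that all hyperedges have size at least two. If some vertex has degree at most $k-3$, we pass to the trace on the other vertices.

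Otherwise, by Lemma~\ref{lem:basic}(c), a longest Berge path has length $k-2\ge2$, and its first vertex is joined to the other $k-2$ defining vertices by distinct hyperedges. The hyperedge through both ends is then non-defining, so it closes a Berge cycle of length $k-1$. By Lemma~\ref{lem:basic}(a) we have $v=k-1$, and the sum is at most $\binom{k-1}{2}\le(k-3)v$.

For $\g=\h^*$ this says $rm-n\le(k-3)m$. Since $r>(k-2)(k-3)$, we get
\[
\frac{rm}{n}\le\frac{r}{r-k+3}<\frac{r+k-2}{r}=d,
\]
a contradiction. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

We expect Theorem~\ref{thm:main} to hold for all $r\ge3$ and $k\ge4$, but we have not proved this. The constant $k_0$ comes from the regularity lemma, so the remaining pairs are far too many to check. The full statement would imply that every $S(2,r,v)$ with $v>r$ has a Berge path through all its vertices. For affine and projective planes this follows from a theorem of Lazebnik, Mellinger and Vega~\cite{LMV}.

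\end{document}
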